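\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\title{Determination of source terms independent of one spatial variable
in parabolic equations from an arbitrary subboundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it
We study the determination of the factor $f$ in a source term $R(t,x)f(t,x')$
of a second-order parabolic equation, where $x=(x',x_n)$. If the coefficients
and $R$ are analytic in the single variable $x_n$ near the boundary, then data
on an arbitrarily small subboundary determine $f$ everywhere. This holds for a
class of domains containing all the convex ones. For finitely smooth
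coefficients, uniqueness spreads along the integral curves of the horizontal
part of the outward conormal. A $C^\infty$ counterexample in a ball, with
Cauchy data on the whole boundary, shows that the analyticity cannot be omitted
and that the direction of spreading cannot be reversed. It also shows that a
uniqueness theorem of Imanuvilov and Yamamoto, in its intended form, needs an
additional hypothesis.}
\end{abstract}

\section{Inverse Problem.}

We consider a parabolic equation with an unknown source factor which depends on
the time and on all the spatial variables but one. Neither an initial nor a
final value is available. We ask how large the observed part of the boundary
has to be.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain of class $C^2$ with
outward unit normal $\nu$. We write $Q=(0,T)\times\Omega$,
$\Sigma=(0,T)\times\p\Omega$, $x=(x',x_n)$, $\p_j=\p_{x_j}$,
$\nabla=\nabla_x$, $\nabla'=\nabla_{x'}$ and
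$\mathcal O=\{x'\mid x\in\Omega\}$. The direction of $x_n$ is called vertical.
The space $H^{1,2}$ consists of the functions $u$ with
$u,\p_tu,\nabla u,\nabla^2u\in L^2$. Functions are real-valued unless stated
otherwise. Throughout, $A=(a_{ij})$ is symmetric and, for some $\beta>0$,
\begin{equation}\label{basic}
a_{ij}\in C^1(\ov Q),\quad A\xi\cdot\xi\ge\beta|\xi|^2,\quad
b_i,c,R\in L^\infty(Q),\quad |R|\ge\beta .
\end{equation}
We consider
\begin{equation}\label{eq}
Pu:=\p_tu-\sum_{i,j=1}^n\p_i(a_{ij}\p_ju)+\sum_{i=1}^nb_i\p_iu+cu
=R(t,x)f(t,x')\quad\mbox{in }Q,
\end{equation}
and set $\p_\nu u=A\nabla u\cdot\nu$. Let $\Gamma_1$ be an open subset of
$\p\Omega$ which is not entirely vertical, so that the open set
$$
\mathcal O_1=\{x'\mid x\in\Gamma_1,\ \nu_n(x)\ne0\}
$$
is not empty. To know $f$ on $(0,T)\times\Gamma_1$ means to know it almost
everywhere in $(0,T)\times\mathcal O_1$.

\medskip\noindent
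{\bf Inverse source problem:}
{\it Let $u$ solve (\ref{eq}) with given values on $\Sigma$. Find $f$ in $Q$
from $\p_\nu u$ and $f$ on $(0,T)\times\Gamma_1$.}
\medskip

Every $x\in\Omega$ lies on a maximal open vertical segment contained in
$\Omega$. Let $\Omega^*$ be the set of those $x$ for which $\nu_n\ne0$ at one
end of this segment at least. The set $\Omega^*$ is open. By Sard's theorem,
applied to the projection $\p\Omega\to\R^{n-1}$, the set
$\Omega\setminus\Omega^*$ has measure zero.

\medskip\noindent
{\bf Condition 1.} {\it The set $\Omega^*$ is connected.}

\medskip\noindent
{\bf Condition 2.} {\it For every $p\in\p\Omega$ with $\nu_n(p)\neq0$ there is
$\sigma>0$ such that $a_{ij},b_i,c,R$ extend to bounded measurable
complex-valued functions on
$$
\{(t,x',x_n)\in(0,T)\times\R^{n-1}\times\C\mid
|x'-p'|<\sigma,\ |x_n-p_n|<\sigma\}
$$
which are holomorphic in $x_n$. The extensions of $a_{ij}$ are of class $C^1$
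with bounded first derivatives.}
\medskip

Condition 1 does not involve $\Gamma_1$. It holds whenever no vertical chord of
$\Omega$ is tangent to $\p\Omega$ at both ends, and in particular for every
convex domain. Condition 2 requires no analyticity in $(t,x')$, nothing away
from the boundary, and nothing of $f$. For example, it holds if the
coefficients and $R$ do not depend on $x_n$ in a thin layer along $\p\Omega$.

Our main result is the following.

\begin{theorem}\label{T1}
Assume (\ref{basic}) and Conditions 1 and 2. Let
$(u_1,f_1),(u_2,f_2)\in H^{1,2}(Q)\times L^2(Q)$ satisfy (\ref{eq}), with
$u_1=u_2$ on $\Sigma$. If
$$
\p_\nu u_1=\p_\nu u_2\quad\mbox{and}\quad f_1=f_2\qquad
\mbox{on }(0,T)\times\Gamma_1,
$$
then $f_1=f_2$ and $u_1=u_2$ in $Q$.
\end{theorem}

The subboundary $\Gamma_1$ may be arbitrarily small. The knowledge of $f$ on it
cannot be dispensed with. Indeed, let $\Phi$ be a radial Neumann eigenfunction
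of the unit ball, with $-\Delta\Phi=k^2\Phi$ and $k\neq0$, and let
$\Phi_1\neq0$ be its boundary value. Then $u=e^{-k^2t}(\Phi-\Phi_1)$ has zero
Cauchy data on $\Sigma$, while $(\p_t-\Delta)u=k^2\Phi_1e^{-k^2t}$.

Theorem \ref{T1} also determines a coefficient of the zeroth order term.

\begin{corollary}\label{Cor}
Let $u_k\in H^{1,2}(Q)$ and $c_k\in L^\infty((0,T)\times\mathcal O)$ satisfy
$Pu_k+c_k(t,x')u_k=0$ in $Q$ for $k=1,2$, and let $u_1=u_2$ on $\Sigma$. Assume
(\ref{basic}) and Conditions 1 and 2 with $R=u_2$. If $\p_\nu u_1=\p_\nu u_2$
and $c_1=c_2$ on $(0,T)\times\Gamma_1$, then $c_1=c_2$ in $Q$.
\end{corollary}

Next we drop Conditions 1 and 2 and assume only that
\begin{equation}\label{fin}
\p_na_{ij}\in C^1(\ov Q),\qquad \p_nb_i,\ \p_nc,\ \p_nR\in L^\infty(Q).
\end{equation}
Let $S=\{(x',g(x'))\mid x'\in O\}\subset\p\Omega$ be the graph of a $C^2$
function over a domain $O\subset\R^{n-1}$. Let $V(t,x')\in\R^{n-1}$ consist of
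the first $n-1$ components of the conormal $A(t,x)\nu(x)$ at $x=(x',g(x'))$.

\begin{theorem}\label{T2}
Assume (\ref{basic}) and (\ref{fin}). Let $u,\p_nu\in H^{1,2}(Q)$ and
$f\in L^2(Q)$ satisfy (\ref{eq}), and let $u=\p_\nu u=0$ on $(0,T)\times S$.
Suppose that $f=0$ near a point $(t_0,y^0)\in(0,T)\times O$.
\begin{itemize}
\item[(i)] If $\gamma:[0,\ell]\to O$ satisfies $\gamma(0)=y^0$ and
$\dot\gamma=V(t_0,\gamma)$, then $f=0$ near $(t_0,\gamma(\ell))$.
\item[(ii)] If $V=0$ in $(0,T)\times O$, then $f=0$ near $\{t_0\}\times O$.
\end{itemize}
\end{theorem}

No boundary condition is needed outside $S$. The theorem can be applied to
$u_1-u_2$ successively on different graphs. It gives uniqueness in $Q$ if, at
each time, almost every point of $\mathcal O$ is reached from $\mathcal O_1$ in
this way.

For instance, let $\Omega$ be the unit ball and $a_{ij}=\delta_{ij}$. Then
$V=x'$. Hence the Cauchy data on the lower hemisphere and $f$ on
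$(0,T)\times\Gamma_1$ determine $f$, provided that $0\in\mathcal O_1$. If
$0\notin\ov{\mathcal O_1}$, then even the Cauchy data on the whole sphere may be
insufficient:

\begin{theorem}\label{T3}
Let $\Omega$ be the unit ball of $\R^n$, $n\geq2$, and let $0<\kappa<1$. There
exist a positive function $R\in C^\infty(\ov\Omega)$ and functions
$u,f\in C^\infty(\ov Q)$ such that
$$
\p_tu-\Delta u=R(x)f(t,x')\quad\mbox{in }Q,\qquad
u=0,\quad\nabla u=0\quad\mbox{on }\Sigma,
$$
$f=0$ for $|x'|\ge\kappa$, and $f\ne0$ for $|x'|<\kappa$.
\end{theorem}

Thus Theorem \ref{T1} is false if Condition 2 is replaced by $C^\infty$
smoothness, and the sign of $V$ in Theorem \ref{T2} cannot be changed. In the
example, $R$ is even real analytic in $x_n$ for each fixed $x'$. So the
uniformity in Condition 2 is also essential.

The determination of functions independent of one spatial variable goes back to
work of Beznoshchenko in the whole space and in a half-space; see the
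references in \cite{IKY,IY}. Cylindrical domains were treated by Gaitan and
Kian \cite{GK} and by Imanuvilov, Kian and Yamamoto \cite{IKY}. In \cite{IKY}
the principal part is the Laplacian, and the Cauchy data are given on the whole
base of the cylinder and on a lateral strip. On the base one has $V=0$.

The closest work is that of Imanuvilov and Yamamoto \cite{IY}. Their Theorem 1
concerns general domains and finitely smooth coefficients, as in
(\ref{basic}) and (\ref{fin}). It asserts uniqueness from $\p_\nu u$ on a
subboundary $\Gamma$ and $f$ on $\Gamma_1\subset\Gamma$. The geometric
hypothesis is that each point of a dense subset of $\mathcal O$ is the
projection of a point joined to $\Gamma_1$ by a chain of graphs in $\Gamma$. In
particular, the projection of $\Gamma$ must be dense in $\mathcal O$. (As
printed, Condition 1 of \cite{IY} puts the end of the chain in $\Gamma_1$. This
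would prescribe $f$ on a dense open set and leave nothing to prove for
continuous $f$. Conditions 2 and 3 of that paper and its proof show that
$\Gamma$ is meant, and we read it so.)

The example of Theorem \ref{T3} meets these hypotheses with $\Gamma=\p\Omega$
and $\Gamma_1=\{x\in\p\Omega\mid|x'|>\kappa\}$, a single cap of the lower
hemisphere serving as the chain. Therefore Theorem 1 of \cite{IY}, so read, and
Lemma 1 of \cite{IY} need a further hypothesis. The reason is that the Carleman
estimate in \cite[Lemma 2]{IY} omits a term on the flattened boundary. This is
the last term of (\ref{rellich}) below, and it can have the wrong sign when
$V\ne0$. Theorem \ref{T2} is a valid statement under the regularity assumed in
\cite{IY}. Theorem \ref{T1} removes the covering requirement on $\Gamma$
altogether, at the price of Conditions 1 and 2. We know of no earlier result of
this kind for an arbitrary subboundary and coefficients varying with $x_n$. We
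do not know whether Condition 1 is necessary.

The main new step is Lemma \ref{Lext}, which continues the solution across the
boundary without using any boundary data. After that we apply the method of
Bukhgeim and Klibanov \cite{BK}, with a weight concave in $x_n$ as in
\cite{IKY,IY}. The Carleman estimate is proved by classical arguments
\cite{H}. Lemma \ref{Lsub} is a form of the standard curvature bound for
holomorphic families of subspaces (compare \cite{TW}), and Lemma \ref{Lbony} is
due to Bony \cite{B}. Analyticity in some of the variables is familiar in unique
continuation from the work of Tataru \cite{T} and Robbiano and Zuily \cite{RZ},
but we do not use their theorems. The counterexample uses a boundary layer
expansion of Vishik--Lyusternik type.

Section 2 contains the proofs of Theorem \ref{T1} and Corollary \ref{Cor}.
Theorems \ref{T2} and \ref{T3} are proved in Sections 3 and 4.

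\section{Proof of Theorem \ref{T1}.}

We use the following unique continuation theorem \cite{SS}.

\medskip\noindent
{\bf (UC)} {\it Let $I$ be an open interval and $D\subset\R^n$ a domain. Let
$P$ be a parabolic operator in $I\times D$ with real $C^1$ principal
coefficients and bounded lower order coefficients. If
$w\in H^{1,2}_{loc}(I\times D)$, $Pw=0$, and $w=0$ in $I\times D_0$ for a
nonempty open set $D_0\subset D$, then $w=0$ in $I\times D$.}
\medskip

By extension by zero, (UC) also applies to solutions whose Cauchy data vanish
on an open piece of the lateral boundary.

We first introduce local coordinates. Let $t_0\in(0,T)$ and let $p\in\p\Omega$
satisfy $\nu_n(p)\ne0$. After reversing $x_n$ if necessary, $\Omega$ is given
near $p$ by $x_n>g(x')$ with $g\in C^2$. Let $\psi(t,x')$ be a $C^2$ function
with $\psi(t_0,p')=0$ and $\nabla'\psi(t_0,p')\ne0$. We take $x_n-g(x')$ as the
last coordinate and move $(t_0,p)$ to the origin. By an orthogonal map in $x'$
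and multiplication of $\psi$ by a positive number, we arrange that
$\nabla'\psi(0)=e_1$. Keeping the notation, we write (\ref{eq}) in
nondivergence form:
\begin{equation}\label{loc}
Pu=\p_tu-\sum_{i,j=1}^na_{ij}\p_i\p_ju+\sum_{i=1}^nb_i\p_iu+cu=R\,f(t,x').
\end{equation}
The second derivatives of $g$ enter the new $b_i$, but they do not depend on
$x_n$. Hence Condition 2 is preserved. Moreover, either Condition 2 or
(\ref{fin}) implies that, near the origin,
\begin{equation}\label{reg}
a_{ij}\in C^1,\qquad b_i,\ c,\ R,\ 1/R,\ \p_nb_i,\ \p_nc,\ \p_nR\in L^\infty .
\end{equation}
Under Condition 2 this holds on both sides of $x_n=0$. In that case the
identity theorem shows that the extension of $A$ is symmetric and that all the
extensions are real for real $x_n$.

Let $B_\rho=\{t^2+|x|^2<\rho^2\}$ and $B^+_\rho=B_\rho\cap\{x_n>0\}$. The proof
rests on two lemmas. Cases (b) and (c) of the first are needed only in
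Section 3.

\begin{lemma}\label{Luniq}
Let $G$ be $B_\sigma$ or $B_\sigma^+$, and let (\ref{reg}) hold in $G$. Let
$u,\p_nu\in H^{1,2}(G)$ satisfy (\ref{loc}), and let $u=0$ on $\{x_n=0\}$ and
in $\{\psi<0\}$. Assume one of the following:
\begin{itemize}
\item[(a)] $G=B_\sigma$;
\item[(b)] $G=B_\sigma^+$, $\p_nu=0$ on $\{x_n=0\}$, and $a_{1n}(0)<0$;
\item[(c)] $G=B_\sigma^+$, and $\p_nu=0$ and $a_{jn}=0$, $j<n$, on $\{x_n=0\}$.
\end{itemize}
Then $u=0$ near the origin.
\end{lemma}

\begin{lemma}\label{Lext}
Assume Condition 2. Let $u\in H^{1,2}(B_\sigma^+)$ satisfy (\ref{loc}) and
vanish in $\{\psi<0\}$. Then there exist $\sigma'>0$ and a solution $U$ of
(\ref{loc}) in $B_{\sigma'}$, with the same $f$, such that
$U,\p_nU\in H^{1,2}(B_{\sigma'})$, $U=0$ in $\{\psi<0\}$, and $U=u$ in
$B^+_{\sigma'}$.
\end{lemma}

For their proofs we need a Carleman estimate which allows complex principal
coefficients. We set
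$$
\varphi(t,x)=-x_1+\Lambda x_1^2-|x|^2-t^2,\qquad
\|w\|_\tau=\|e^{\tau\varphi}w\|_{L^2},
$$
$$
N_\tau(w)=\tau^{3/2}\|w\|_\tau+\tau^{1/2}\|\nabla w\|_\tau
+\tau^{-1/2}\big(\|\nabla^2w\|_\tau+\|\p_tw\|_\tau\big).
$$

\begin{lemma}\label{Lcar} {\bf (Carleman estimate).}
Let $A_0$ be a real symmetric positive definite matrix. There exist
$\Lambda,\tau_0\ge1$ and $\rho_0,\eps,C>0$, depending only on $A_0$, with
$\Lambda\rho_0\le1/2$ and with the following property.

Let $0<\rho\le\rho_0$, and let $G$ be $B_\rho$ or $B_\rho^+$. Let $P$ be as in
(\ref{loc}), with complex coefficients in $G$. Assume that $A$ is symmetric,
that $|A-A_0|\le\eps$, that $A$ has Lipschitz constant at most $\eps$, and that
$|b_i|,|c|\le1$. Then
\begin{equation}\label{car}
N_\tau(w)\le C\|Pw\|_\tau,\qquad\tau\ge\tau_0,
\end{equation}
for all complex-valued $w\in H^{1,2}(G)$ vanishing near $\p B_\rho$. If
$G=B_\rho^+$, we assume in addition that $A$ is real, that $w=0$ on
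$\{x_n=0\}$, and that
\begin{equation}\label{sign}
\sum_{j=1}^na_{nj}(Y)\,\p_j\varphi(Y')\ge0\quad
\mbox{for all }Y,Y'\in B_\rho\cap\{x_n=0\}.
\end{equation}
\end{lemma}

{\bf Proof.} {\it Step 1.} Let $A=A_1+iA_2$ be constant, with $A_1,A_2$ real,
and let $b_i=c=0$. By density we may compute with smooth functions. Put
$v=e^{\tau\varphi}w$, $q=\nabla\varphi$ and
$H=\nabla^2\varphi=2\Lambda e_1\otimes e_1-2I$. For a real symmetric matrix $M$
define
$$
S_M=-\sum_{i,j}M_{ij}\p_i\p_j-\tau^2Mq\cdot q,\qquad
K_M=2\tau Mq\cdot\nabla+\tau\,{\rm tr}(MH).
$$
Then $e^{\tau\varphi}Pw=Lv+2\tau tv$, where $L=S+K$ and
$$
S=S_{A_1}+iK_{A_2},\qquad K=\p_t+K_{A_1}+iS_{A_2}.
$$
The operator $S$ is formally symmetric and $K$ is formally skew-symmetric.
Integration by parts gives
\begin{align}\label{rellich}
2\,{\rm Re}\,(S_Mv,\p_tv+K_Mv)
={}&4\tau\int\big(HM\nabla v\cdot M\nabla\ov v
+\tau^2(HMq\cdot Mq)|v|^2\big)\,dx\,dt\nonumber\\
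&+2\tau\int_{x_n=0}M_{nn}(Mq)_n|\p_nv|^2\,dx'dt .
\end{align}
The last term occurs only for $G=B^+_\rho$. In that case $A_2=0$, and for
$M=A_1$ the term is nonnegative by (\ref{sign}).

Let $E=\|\nabla v\|^2+\tau^2\|v\|^2$, with unweighted $L^2$ norms. If
$G=B_\rho$, then $2\,{\rm Re}(Sv,Kv)=([S,K]v,v)$ and
$$
[S,K]=[S_{A_1},K_{A_1}]+i[S_{A_1},S_{A_2}]+i[K_{A_2},K_{A_1}]
+[S_{A_2},K_{A_2}].
$$
The second and third commutators are $\tau^2$ times first order operators whose
coefficients are bounded by $C_\Lambda\eps$. The fourth is given by
(\ref{rellich}) with $M=A_2$. So these three contribute at most
$C_\Lambda\eps\tau E$ in absolute value.

Let $m$ be the $(1,1)$ entry of $A_0$. For given $\Lambda$, take $\rho_0$ and
$\eps$ so small that $|q|\le2$ and $|(A_1q)_1|\ge m/2$ in $B_{\rho_0}$. For both
choices of $G$ we obtain, with $C$ independent of $\Lambda$,
$$
\|Lv\|^2\ge2\,{\rm Re}(Sv,Kv)\ge(2m^2\Lambda-C)\tau^3\|v\|^2
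-C\tau\|\nabla v\|^2-C_\Lambda\eps\tau E .
$$
On the other hand, ${\rm Re}(Lv,v)=(Sv,v)$ yields
$$
\|\nabla v\|^2\le C\big(\tau^2\|v\|^2+\tau^{-2}\|Lv\|^2\big)+C_\Lambda\eps E .
$$
We fix $\Lambda$ large, and then $\rho_0$ and $\eps$ small. The two
inequalities give $\tau E\le C\|Lv\|^2$.

The Fourier transform shows that $\|\p_tv\|+\|\nabla^2v\|\le C\|Pv\|$. In the
half-space one first makes a linear change of variables and an odd reflection.
Since $\|Pv\|\le\|Lv\|+C\tau E^{1/2}$, we get $N_\tau(w)\le C\|Lv\|$. Absorbing
the term $2\tau tv$ for large $\tau$, we obtain (\ref{car}), uniformly in the
constant matrix $A$.

{\it Step 2.} In the general case let $h=\ell\tau^{-1/2}$, where $\ell\ge1$.
Take a partition of unity $\{\theta_k\}$ in $\R^{1+n}$ whose supports have
diameter at most $h$ and bounded overlap, and whose derivatives of order $j$ are
$O(h^{-j})$. Choose $Y_k\in{\rm supp}(\theta_kw)$. If $G=B_\rho^+$ and this
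support meets $\{x_n=0\}$, choose $Y_k$ on $\{x_n=0\}$. We apply Step 1 to
$\theta_kw$ with the matrix $A(Y_k)$, and sum the squares. For $h\le1$ this
gives
\begin{align*}
N_\tau(w)&\le C\big(\|Pw\|_\tau+\eps h\|\nabla^2w\|_\tau
+h^{-1}\|\nabla w\|_\tau+h^{-2}\|w\|_\tau\big)\\
&\le C\|Pw\|_\tau+C\big(\eps\ell+\ell^{-1}+\tau^{-1/2}\big)N_\tau(w).
\end{align*}
It remains to take $\ell$ large, then $\eps$ small, then $\tau_0$ large.
$\blacksquare$
\medskip

In the proofs of Lemmas \ref{Luniq} and \ref{Lext} we take $A_0=A(0)$ and
rescale. For small $r>0$ we replace $u,\psi,A,R$ by their values at
$(r^2t,rx)$. We do the same with $b_i,c,f$ and multiply them by $r,r^2,r^2$
respectively. Then (\ref{loc}) keeps its form, and on a fixed bounded set
\begin{equation}\label{small}
|A-A_0|+|\nabla_{t,x}A|+|b_i|+|c|+|\p_nb_i|+|\p_nc|+|\p_nR|\le Cr .
\end{equation}
Under Condition 2 this also holds for complex $x_n$ with $|x_n|<5$. Here and
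below, $C$ is independent of $r$ and $\tau$, while $C_r$ is independent of
$\tau$.

We fix $\rho\le\rho_0$, independent of $r$, and put $\delta=\rho^2/8$. By
Taylor's formula, $\psi\ge0$ implies $x_1\ge-Cr$ in $B_\rho$. Since
$1/2\le1-\Lambda x_1\le3/2$ there, we have for small $r$
\begin{equation}\label{geo}
\varphi\le Cr\ \mbox{ in }B_\rho\cap\{\psi\ge0\},\qquad
\varphi\le-\delta\ \mbox{ in }(B_\rho\setminus B_{\rho/2})\cap\{\psi\ge0\}.
\end{equation}
Finally, we fix $\chi\in C_0^\infty(B_{3\rho/4})$ with $\chi=1$ in
$B_{\rho/2}$.

\medskip
{\bf Proof of Lemma \ref{Luniq}.} We first check (\ref{sign}). In case (b) the
sum in (\ref{sign}) equals $-a_{1n}(0)>0$ at $Y=Y'=0$, so (\ref{sign}) holds if
$\rho$ and $r$ are small. In case (c) the sum vanishes, because
$\p_n\varphi=0$ on $\{x_n=0\}$.

Let $P'$ be the operator obtained by differentiating the coefficients of $P$ in
$x_n$. Since $f=Pu/R$ does not depend on $x_n$,
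$$
P\p_nu=\mathcal Bu,\qquad\mbox{where }\ \mathcal B=\frac{\p_nR}{R}P-P' .
$$
By (\ref{small}) we have $|\mathcal By|\le Cr\,\mathcal Dy$, where
$\mathcal Dy=|y|+|\nabla y|+|\nabla^2y|+|\p_ty|$. Put $y=\chi u$ and
$w=\p_ny$. The function $Pw-\mathcal By$ belongs to $L^2$, and it vanishes in
$B_{\rho/2}$ and in $\{\psi<0\}$. In cases (b) and (c), $w=0$ on $\{x_n=0\}$.
Hence (\ref{car}) and (\ref{geo}) give
\begin{equation}\label{first}
N_\tau(w)\le Cr\|\mathcal Dy\|_\tau+C_re^{-\delta\tau}.
\end{equation}

If $\zeta(0)=0$, then $|\zeta(s)|^2\le s\int_0^s|\zeta'|^2$ for $s>0$, and
Fubini's theorem gives
$$
\int_0^\infty|\zeta|^2e^{-2\tau s^2}ds\le\frac1{4\tau}
\int_0^\infty|\zeta'|^2e^{-2\tau s^2}ds .
$$
The same holds on the negative half-line. Now $y=\int_0^{x_n}w\,ds$, and
$\varphi+x_n^2$ does not depend on $x_n$. We apply the inequality in the
variable $x_n$ to $y$, $\p_ty$, $\p_jy$ and $\p_j\p_ky$ with $j,k<n$. The other
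derivatives in $\mathcal Dy$ are $w$ and $\nabla w$. It follows that
$\|\mathcal Dy\|_\tau\le CN_\tau(w)$.

We now fix $r$ so small that the first term on the right of (\ref{first}) is
absorbed. Then $\|y\|_\tau\le C_re^{-\delta\tau}$. Letting $\tau\to\infty$, we
find that $y=0$ in $\{\varphi>-\delta\}$, which is a neighborhood of the
origin. $\blacksquare$
\medskip

For Lemma \ref{Lext} we need one more tool.

\begin{lemma}\label{Lsub}
Let $X,\mathcal H$ be complex Hilbert spaces and $D\subset\C$ a domain. Let
$\mathcal P:D\to\mathcal L(X,\mathcal H)$ and $\mathcal F:D\to\mathcal H$ be
holomorphic. Suppose that each $\mathcal P(z)$ is injective with closed range,
and that for some $m>0$
$$
\|\mathcal P'(z)w\|\le m\|\mathcal P(z)w\|,\qquad z\in D,\ w\in X .
$$
Put $d(z)={\rm dist}(\mathcal F(z),\mathcal P(z)X)$. Then $\log d(z)+m^2|z|^2$
is subharmonic in $D$ or identically $-\infty$.
\end{lemma}

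{\bf Proof.} As an infimum of continuous functions, $d$ is upper
semicontinuous. It suffices to prove the sub-mean value inequality on small
circles about a point $z_0$ with $d(z_0)>0$. We renorm $X$ so that
$\mathcal P_0=\mathcal P(z_0)$ is an isometry. Let $e$ be the normalized
component of $\mathcal F(z_0)$ orthogonal to $\mathcal P_0X$. For $z$ near
$z_0$ define
$$
\lambda_z(y)=(y,e)-\big((\mathcal P(z)-\mathcal P_0)
(\mathcal P_0^*\mathcal P(z))^{-1}\mathcal P_0^*y,\,e\big),
\qquad y\in\mathcal H .
$$
This functional depends holomorphically on $z$ and vanishes on
$\mathcal P(z)X$. Also $\lambda_{z_0}(\mathcal F(z_0))=d(z_0)$.

The first term of $\lambda_z$ depends only on the component of $y$ orthogonal
to $\mathcal P_0X$, and the second only on the component in $\mathcal P_0X$.
Therefore
$$
\|\lambda_z\|^2\le1+m^2|z-z_0|^2+O(|z-z_0|^3).
$$
Since $d(z)\ge|\lambda_z(\mathcal F(z))|/\|\lambda_z\|$, we have near $z_0$
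$$
\log d(z)+m^2|z|^2\ge\log|\lambda_z(\mathcal F(z))|
+m^2\big(|z|^2-|z-z_0|^2\big).
$$
The right side is harmonic near $z_0$, and equality holds at $z_0$. This proves
the lemma. $\blacksquare$

\medskip
{\bf Proof of Lemma \ref{Lext}.} We translate the equation vertically by a
complex amount $z$. For real $z\in[1,2]$ the translated equation is already
solved near the origin, and Lemma \ref{Lsub} will carry this solvability to
$z=0$.

We rescale as above, with $\rho=\rho_0\le1/2$. Since $R\ne0$, we have $f=0$ in
$\{\psi<0\}$. Let $X$ be the closed subspace of the complex space
$H^{1,2}(B_\rho)$ formed by the functions supported in
$\ov{B_{3\rho/4}}\cap\{\psi\ge0\}$. Let $\mathcal H_\tau$ be $L^2(B_\rho)$ with
the norm $\|\cdot\|_\tau$. For $|z|<4$, let
$\mathcal P(z):X\to\mathcal H_\tau$ be the operator $P$ with its coefficients
evaluated at $(t,x',x_n+z)$, and let
$$
\mathcal F(z)=\chi(t,x)R(t,x',x_n+z)f(t,x').
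$$
By Condition 2 and Cauchy's estimates, $\mathcal P$ and $\mathcal F$ are
holomorphic in norm.

For small $r$, Lemma \ref{Lcar} applies to every $\mathcal P(z)$, by
(\ref{small}). Thus $\mathcal P(z)$ is injective with closed range for
$\tau\geq\tau_0$, and
$$
\|\mathcal P'(z)w\|_\tau\le Cr\,\tau^{1/2}N_\tau(w)
\le Cr\,\tau^{1/2}\|\mathcal P(z)w\|_\tau .
$$
Let $d_\tau(z)$ be the distance from $\mathcal F(z)$ to $\mathcal P(z)X$ in
$\mathcal H_\tau$. By Lemma \ref{Lsub}, the function
$\log d_\tau(z)+Cr^2\tau|z|^2$ is subharmonic in $|z|<4$, or identically
$-\infty$.

We have two bounds for $d_\tau$. First, by (\ref{geo}),
$$
d_\tau(z)\le\|\mathcal F(z)\|_\tau\le C_re^{Cr\tau},\qquad|z|\le3 .
$$
Second, let $z\in[1,2]$ and $u_z(t,x)=u(t,x',x_n+z)$. Then $\chi u_z\in X$ and
$\mathcal P(z)(\chi u_z)-\mathcal F(z)=[\mathcal P(z),\chi]u_z$. The last
function vanishes in $B_{\rho/2}$ and in $\{\psi<0\}$. So (\ref{geo}) gives
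$$
d_\tau(z)\le C_re^{-\delta\tau},\qquad z\in[1,2].
$$

Let $\theta\in(0,1)$ be the harmonic measure of the slit $[1,2]$ at the point
$0$ in the domain $\{|z|<3\}\setminus[1,2]$. It is an absolute constant. The
maximum principle yields
$$
d_\tau(0)\le C_r\exp\big(\tau(-\theta\delta+Cr+Cr^2)\big).
$$
We fix $r$ so small that $d_\tau(0)\le C_re^{-2\alpha\tau}$, where
$\alpha=\theta\delta/4$.

For each integer $k\ge\tau_0$ we can now choose $w_k\in X$ with
$$
\|Pw_k-\chi Rf\|_k\le C_re^{-2\alpha k}.
$$
Since $\varphi$ is bounded, $\|\cdot\|_k\le C\|\cdot\|_{k+1}$. Hence
(\ref{car}) gives $N_k(w_{k+1}-w_k)\le C_re^{-2\alpha k}$. Let
$\omega\subset B_{\rho/2}$ be a ball about the origin in which
$\varphi>-\alpha$. Then
$$
\|w_{k+1}-w_k\|_{H^{1,2}(\omega)}+\|Pw_k-Rf\|_{L^2(\omega)}
\le C_r\,k^{1/2}e^{-\alpha k}.
$$
So $w_k$ converges in $H^{1,2}(\omega)$. The real part $U$ of the limit
satisfies $PU=Rf$ in $\omega$ and vanishes in $\{\psi<0\}$.

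The difference $U-u$ solves the homogeneous equation in
$\omega\cap\{x_n>0\}$ and vanishes in $\{\psi<0\}$. Take a half-ball
$D\subset\{x_n>0\}$ centered at $x=0$ and an interval $I\ni0$ with
$I\times D\subset\omega$. If $I$ is short enough, then $\psi<0$ in
$I\times D_0$ for some ball $D_0\subset D$. By (UC), $U=u$ in $I\times D$.

Finally, let $U^h$ be the difference quotients of $U$ in $x_n$. By (\ref{reg}),
and because $f$ does not depend on $x_n$, both $U^h$ and $PU^h$ are bounded in
$L^2_{loc}(\omega)$ as $h\to0$. The interior $L^2$ estimate for parabolic
equations gives $\p_nU\in H^{1,2}_{loc}(\omega)$. Undoing the scaling completes
the proof. $\blacksquare$
\medskip

To pass from local to global statements, we say that a $C^2$ function $\Psi$
{\it supports} a set $F$ at $Y\in F$ if $\Psi(Y)=0$ and $\Psi\ge0$ on $F$ near
$Y$.

\begin{lemma}\label{Lbony} {\bf (Bony \cite{B}).}
Let $F$ be a relatively closed subset of an open set $\mathcal U\subset\R^N$,
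and let $W$ be a $C^1$ vector field in $\mathcal U$. Suppose that
$W(Y)\cdot{\rm grad}\,\Psi(Y)\ge0$ whenever $\Psi$ supports $F$ at $Y$. Then an
integral curve of $W$ in $\mathcal U$ which starts in $F$ stays in $F$ at later
times.
\end{lemma}

{\bf Proof.} It suffices to consider short times. Let $\gamma$ be the curve,
let $h(s)={\rm dist}(\gamma(s),F)^2$, and let $Y\in F$ be a point nearest to
$\gamma(s)$. The function $|\cdot-\gamma(s)|^2-h(s)$ supports $F$ at $Y$, so
$W(Y)\cdot(\gamma(s)-Y)\le0$. The upper right derivative of $h$ is therefore at
most
$$
2\big(W(\gamma(s))-W(Y)\big)\cdot(\gamma(s)-Y)\le Ch(s).
$$
Gronwall's inequality gives $h=0$. $\blacksquare$
\medskip

We record a consequence, obtained by taking for $W$ all constant spatial
vectors.

\medskip\noindent
{\bf (S)} {\it Let $D$ be a domain and $F$ a relatively closed subset of
$(0,T)\times D$. Suppose that every supporting function of $F$ has zero spatial
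gradient at the point of support. Then each time slice of $F$ is open and
closed in $D$, so it is either empty or equal to $D$.}

\medskip
{\bf Proof of Theorem \ref{T1}.} Put $u=u_1-u_2$, $f=f_1-f_2$ and
$F={\rm supp}\,u\cap((0,T)\times\Omega^*)$. We verify the hypothesis of (S).
Suppose, on the contrary, that $\Psi$ supports $F$ at $(t_0,x^0)$ and that
$\nabla\Psi(t_0,x^0)\ne0$.

The maximal vertical segment through $x^0$ has an end $p$ with $\nu_n(p)\ne0$.
We may assume that it is the lower end. Then $\Omega$ is given near $p$ by
$x_n>g(x')$, and for small $\eps>0$ the tube
$$
\mathcal T=\{|t-t_0|<\eps,\ |x'-p'|<\eps,\ g(x')<x_n<x^0_n+\eps\}
$$
lies in $Q$. If $u$ vanishes near a point $(t,x)\in\mathcal T$, then $f$
vanishes near $(t,x')$, because $R\ne0$. So $Pu=0$ in a thin vertical column,
and (UC) gives:

\medskip\noindent
$(*)$ {\it if $u$ vanishes near one point of a vertical segment of
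$\mathcal T$, then it vanishes near every point of that segment.}
\medskip

Close to $(t_0,x^0)$ we have $u=0$ in $\{\Psi<0\}$. If
$\p_n\Psi(t_0,x^0)\ne0$, then $(*)$ contradicts $(t_0,x^0)\in F$. Hence the
function $\psi(t,x')=\Psi(t,x',x_n^0)$ satisfies $\nabla'\psi(t_0,p')\ne0$.
After decreasing $\eps$, we see from $(*)$ that $u=0$ in
$\mathcal T\cap\{\psi<0\}$.

We pass to the local coordinates at $(t_0,p)$. Lemma \ref{Lext} extends $u$ to
a solution $U$ in a full neighborhood of the origin. Since $u=0$ on $\Sigma$,
we have $U=0$ on $\{x_n=0\}$. By Lemma \ref{Luniq}(a), $U=0$ near the origin.
Thus $u$ vanishes near a point of the segment from $(t_0,p)$ to $(t_0,x^0)$.
By $(*)$, this again contradicts $(t_0,x^0)\in F$.

By (S) and Condition 1, each time slice of $F$ is empty or equal to
$\Omega^*$. Take $p^1\in\Gamma_1$ with $\nu_n(p^1)\ne0$. Near
$(0,T)\times\{p^1\}$ we have $Pu=0$ and the Cauchy data of $u$ vanish, so $u=0$
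there by (UC). The points of $\Omega$ near $p^1$ belong to $\Omega^*$. Hence
all the slices of $F$ are empty. Since $\Omega\setminus\Omega^*$ has measure
zero, $u=0$ in $Q$, and then $f=Pu/R=0$. $\blacksquare$

\medskip
{\bf Proof of Corollary \ref{Cor}.} We have
$(P+c_1)(u_1-u_2)=u_2(c_2-c_1)$. The coefficient $c+c_1$ satisfies Condition 2,
because $c_1$ does not depend on $x_n$. We apply Theorem \ref{T1} to the pairs
$(u_1-u_2,c_2-c_1)$ and $(0,0)$. $\blacksquare$

\section{Proof of Theorem \ref{T2}.}

Let $F={\rm supp}\,f\cap((0,T)\times O)$. Suppose that $\psi(t,x')$ supports
$F$ at $(t_1,y)$ and that $\nabla'\psi(t_1,y)\ne0$. We use the local
coordinates of Section 2 at $(t_1,y,g(y))$.

Near the origin we have $u=\p_nu=0$ on $\{x_n=0\}$, and $f=0$ in
$\{\psi<0\}$. Applying (UC) in vertical columns, we obtain $u=0$ in
$B_\sigma^+\cap\{\psi<0\}$ for some $\sigma>0$.

In the original coordinates the gradient of $x_n-g(x')$ on $S$ is
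$-(1+|\nabla'g|^2)^{1/2}\nu$. Therefore the new coefficients satisfy
$$
(a_{1n},\dots,a_{n-1,n})=-(1+|\nabla'g|^2)^{1/2}\,V\quad\mbox{on }\{x_n=0\},
$$
where $V$ is expressed in the rotated variables $x'$. If
$V\cdot\nabla'\psi>0$ at $(t_1,y)$, then $a_{1n}(0)<0$ and Lemma
\ref{Luniq}(b) applies. If $V$ vanishes identically, then Lemma \ref{Luniq}(c)
applies. In either case $u=0$ near the origin. Hence $f=0$ near $(t_1,y)$,
which contradicts $(t_1,y)\in F$.

It follows that $V\cdot\nabla'\psi\le0$ at the point of support for every
supporting function $\psi$. The field $V$ is of class $C^1$. By Lemma
\ref{Lbony}, $F$ is invariant under the forward flow of the field $(0,-V)$. If
$(t_0,\gamma(\ell))$ belonged to $F$, then so would $(t_0,y^0)$, contrary to
the assumption. This proves (i).

If $V=0$, we have shown that every supporting function satisfies
$\nabla'\psi=0$ at the point of support. The slice of $F$ at $t_0$ does not
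contain $y^0$, so it is empty by (S). This proves (ii). $\blacksquare$

\section{Proof of Theorem \ref{T3}.}

Put
$$
s=\kappa^2-|x'|^2,\qquad d=1-|x|^2,\qquad
\mathcal K=\{x\in\ov\Omega\mid s>0\}.
$$
On functions of $(s,d)$ the Laplacian acts as
$$
4(\kappa^2-s)(\p_s^2+2\p_s\p_d)+4(1-d)\p_d^2-2(n-1)\p_s-2n\p_d .
$$
We look for a function of the form $U=e^{-1/s}G(s,\eta)$, where $\eta=d/s^2$.
With $\Theta=s\p_s-2\eta\p_\eta$ we have
$$
\p_sU=s^{-2}e^{-1/s}(1+s\Theta)G,\qquad\p_dU=s^{-2}e^{-1/s}\p_\eta G .
$$
Hence, for a constant $\mu$,
\begin{equation}\label{conj}
(\Delta+\mu)U=s^{-4}e^{-1/s}\mathcal L_\mu G,
\end{equation}
where
\begin{align*}
\mathcal L_\mu={}&4(\kappa^2-s)\big(1+s(\Theta-2)+2\p_\eta\big)(1+s\Theta)
+4(1-s^2\eta)\p_\eta^2\\
&-2(n-1)s^2(1+s\Theta)-2ns^2\p_\eta+\mu s^4 .
\end{align*}
Thus
$$
\mathcal L_\mu=L+sM_\mu,\qquad L=4(\p_\eta^2+2\kappa^2\p_\eta+\kappa^2),
$$
where $M_\mu$ is a polynomial in $s$, $\eta$, $s\p_s$ and $\p_\eta$. The
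function $\Pi(s)=\mathcal L_\mu1$ is a polynomial in $s$ alone, and
$\Pi(0)=4\kappa^2$.

Let $\mathcal S$ be the space of smooth functions on $[0,\infty)$ which
decrease rapidly together with all their derivatives. The characteristic roots
of $L$ are $-\kappa^2\pm i\kappa\sqrt{1-\kappa^2}$, and both have negative real
part. Consequently, for $h\in\mathcal S$, {\it every} solution of $LZ=h$
belongs to $\mathcal S$. This is what allows a boundary layer to cancel both
Cauchy data.

\medskip
{\it Step 1: the leading term and the choice of $\mu$.} Let $LZ_0=0$,
$Z_0(0)=1$ and $Z_0'(0)=0$. The quantity $(Z_0')^2+\kappa^2Z_0^2$ is strictly
decreasing, so $Z_0(\eta)<1$ for $\eta>0$. Also $Z_0''(0)=-\kappa^2$. Put
$U_0=e^{-1/s}(1-Z_0(\eta))$. For each fixed $\mu$,
\begin{equation}\label{lead}
\mathcal L_\mu(1-Z_0)=4\kappa^2+O(s)\quad\mbox{uniformly in }\eta\ge0 .
\end{equation}
Taking $\mu=0$, we find $s_0\in(0,\kappa^2)$ such that $\Delta U_0>0$ for
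$0<s\le s_0$.

On the compact set $\mathcal K\cap\{s\ge s_0\}$ we have $U_0>0$ where $d>0$.
Where $d=0$, we have $U_0=0$ and $\Delta U_0=4\kappa^2s^{-4}e^{-1/s}>0$. By
compactness we can fix $\mu>0$ so large that $(\Delta+\mu)U_0>0$ on this set.
Since $U_0\geq0$, it follows that
\begin{equation}\label{pos}
\mathcal L_\mu(1-Z_0)>0\quad\mbox{in }\mathcal K .
\end{equation}

\medskip
{\it Step 2: correction to infinite order.} We solve
$\mathcal L_\mu\sum_{k\ge0}s^kZ_k(\eta)=0$ as a formal power series in $s$. For
$k\ge1$ this gives equations $LZ_k=h_k$, where $h_k\in\mathcal S$ is determined
by $Z_0,\dots,Z_{k-1}$. We take the solution with $Z_k(0)=Z_k'(0)=0$. It
belongs to $\mathcal S$.

Let $\chi\in C_0^\infty(-1,1)$ be equal to $1$ near $0$. As in Borel's lemma,
if $\eps_k$ decreases to $0$ fast enough, then
$$
Z(s,\eta)=\sum_{k\ge1}\chi(s/\eps_k)\,s^kZ_k(\eta)
$$
is a smooth function of $s\ge0$ with values in $\mathcal S$, and its Taylor
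series at $s=0$ is $\sum_{k\ge1}s^kZ_k$. For $\eps>0$ put
$$
G=1-Z_0-\chi(s/\eps)Z .
$$
Then $G=\p_\eta G=0$ at $\eta=0$.

The functions $(s\p_s)^j\chi(s/\eps)$ are bounded uniformly in $\eps$, and
$Z(0,\cdot)=0$. Hence $\mathcal L_\mu(\chi(s/\eps)Z)$ is $O(s)$ uniformly in
$\eps$ and $\eta$, and it vanishes for $s\ge\eps$. By (\ref{lead}) and
(\ref{pos}), we can fix $\eps$ so small that $\mathcal L_\mu G>0$ in
$\mathcal K$.

By construction, $\mathcal L_\mu G=\Pi(s)+J(s,\eta)$, where $J$ is a smooth
$\mathcal S$-valued function of $s\geq0$ vanishing to infinite order at $s=0$.
Each $x$-derivative of $J(s,d/s^2)$ introduces only finitely many factors
$s^{-1}$ and $\eta$. So this function, extended by zero for $s\le0$, belongs to
$C^\infty(\ov\Omega)$. For the same reason $U=e^{-1/s}G(s,d/s^2)$, extended by
zero for $s\le0$, belongs to $C^\infty(\ov\Omega)$. Moreover $U=0$ and
$\nabla U=0$ on $\p\Omega$.

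\medskip
{\it Step 3: conclusion.} Define $R=\mathcal L_\mu G$ in $\mathcal K$. For
$s\le0$, let $R$ be a smooth positive function of $s$ which equals $\Pi(s)$
near $s=0$. Then $R\in C^\infty(\ov\Omega)$ and $R>0$. Set
$$
u=e^{-\mu t}U,\qquad
f(t,x')=\begin{cases}-e^{-\mu t}s^{-4}e^{-1/s},&s>0,\\ 0,&s\le0.\end{cases}
$$
By (\ref{conj}),
$$
\p_tu-\Delta u=-e^{-\mu t}(\Delta+\mu)U=Rf,
$$
and all the assertions of the theorem hold.

Finally, each $Z_k$ is an exponential polynomial, and the series for $Z$ is
locally finite in $s>0$. Hence $R$ is real analytic in $x_n$ for every fixed
$x'$, as stated in Section 1. $\blacksquare$

\end{document}
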